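\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\Var}{\mathrm{Var}}
\begin{document}

\title{A Method for Detecting Non-determinism in a Noisy Time Series,\\
and the Amount of Data Any Method Needs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A test for non-determinism is given which remains valid under Gaussian
measurement noise of any strength $\sigma$. It takes no derivatives, assumes
neither stationarity nor mixing, and has explicit error bounds for a single
finite record. The number $N$ of samples needed to tell intrinsic randomness
of size $\delta$ from all dynamics with Lipschitz constant $K$ is shown to obey
$\ln N\asymp\ln m+m\ln(1+\sigma^2m)$, where $m=K/\delta$. The test attains
this law, and no method improves on it by more than a constant factor in
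$\ln N$. A version that knows none of the parameters makes only finitely many
errors as the record grows. It detects random branching in a neutron star
model even when the derivatives of the signal, up to any prescribed order, are
continuous.
\end{abstract}

\maketitle

\paragraph{Determinism and its failure}

Equations of motion that obey a Lipschitz condition assign one future to each
state. Where the condition fails, many solutions can leave a single point, and
a system that keeps returning there can make a fresh choice on every visit.
Such behavior has been studied as non-deterministic
chaos~\cite{dzz,jeffrey} and as spontaneous stochasticity~\cite{drivas}.
Dixon, Zak and Zbilut~\cite{dzz} proposed to recognize it in data through
divergences of the second or a higher time derivative (see
also~\cite{zdz}). Their test has no error bound and, as they point out, it is
limited by noise.

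Other tests of determinism use forecasting~\cite{sugihara}, the alignment of
nearby trajectories~\cite{kaplan}, polynomial autoregression~\cite{barahona},
ordinal patterns~\cite{amigo} or reservoir computing~\cite{choi}. Some rest on
the theory of diffusions~\cite{siefert,tanweer}, and so look for a roughness
that branching solutions of a differential equation need not have. To our
knowledge, none has a proven bound on both kinds of error, over all Lipschitz
laws, in the presence of measurement noise. Consistent estimation from noisy
records is known for parametric or Markov
models~\cite{dedecker,mcgoff,gassiat}. Removing the noise first is not a
general remedy, since Gaussian noise cannot be consistently removed from the
orbits of many chaotic systems~\cite{lalley}. It is also known that chaos can
imitate randomness at finite resolution~\cite{ornstein,cencini}.

In this paper we give a test with both errors controlled, and prove a matching
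limit on all possible tests. Several of the tools are borrowed. Correcting
polynomial regression for noisy inputs is standard~\cite{chan}, and
logarithmic rates are familiar in regression with Gaussian errors in the
variables~\cite{fan}. Pairing polynomial approximation with moment matching is
a technique from functional and mixture estimation~\cite{lepski,wuyang}. The
crossover between $\sigma^2m^2$ and $m\ln(\sigma^2m)$ found below also occurs
in the approximation of Gaussian mixtures~\cite{ma}. Those works treat
independent observations. Here the guarantee must hold along an arbitrary
trajectory, and the lower bound must conceal the determinism of an entire
orbit.

\paragraph{Example of non-determinism without divergences}

A divergent derivative does not imply non-determinism. The equation
$\dot x=1+|x|^{1/2}$ has unique solutions, being separable with a positive
right side, yet $\ddot x$ diverges at $x=0$.

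The converse fails in the neutron star model~\cite{cummings} used in
Ref.~\cite{dzz},
\begin{equation}\label{eq:star}
\dot\rho=\frac{\rho z}{\rho^2+z^2}-\epsilon\rho,\qquad
\dot z=\frac{z^2}{\rho^2+z^2}-\epsilon z+\epsilon-1,\qquad 0<\epsilon<1 .
\end{equation}
Its family of loops through the origin is well known~\cite{dixon,seiler}. With
$\rho=R\sin\theta$ and $z=R\cos\theta$, the equations become
$\dot R=\epsilon(\cos\theta-R)$ and $R\dot\theta=(1-\epsilon)\sin\theta$. Put
$\nu=\epsilon/(1-\epsilon)$ and
$\Phi(\theta)=\nu\int_0^\theta\sin^{\nu-1}\theta'\,d\theta'$.
Differentiation confirms that for each $\kappa>0$,
\begin{equation}\label{eq:loop}
\Phi(\theta)=\kappa(e^{\epsilon t}-1),\qquad
R=\kappa^{-1}e^{-\epsilon t}\sin^\nu\theta
\end{equation}
is a solution. It leaves the origin at $t=0$ and returns at
$\tau(\kappa)=\epsilon^{-1}\ln[1+\Phi(\pi)/\kappa]$. Loops with different
labels $\kappa$ may be joined in any order. We take the labels from a compact
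interval in $(0,\infty)$.

Near $\theta=0$, the ratio $\Phi/\sin^\nu\theta$ is an analytic function of
$\sin^2\theta$ with value $1$ at zero. Hence $\sin^2\theta$ is an analytic
function of $\Phi^{2/\nu}$ that vanishes at zero. By eq.~\eqref{eq:loop}, all
its time derivatives of order less than $2/\nu$ tend to zero at the start of a
loop. The same holds at the end, since $\Phi(\pi)-\Phi(\theta)=\Phi(\pi-\theta)$.
Now $\dot z=\epsilon(1-z)-\sin^2\theta$, so $z$ has $p$ continuous derivatives
whenever $p-1<2/\nu$, that is, whenever
\begin{equation}\label{eq:smooth}
\epsilon<\frac{2}{p+1},
\end{equation}
however the loops are chosen. In particular, $\ddot z$ has neither divergences
nor jumps for $\epsilon<2/3$, and no fixed order of derivative serves for all
$\epsilon$.

\paragraph{Detecting non-determinism through noise}

Suppose that we record
\begin{equation}
y_n=x_n+\sigma\xi_n,\qquad n=1-d,\dots,N .
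\end{equation}
The signal $x_n$ is any random sequence with $|x_n|\le 1/2$. The $\xi_n$ are
standard normal variables, independent of each other and of the signal. For
now $\sigma\ge0$ is known. Write $u_n=(x_{n-1},\dots,x_{n-d})$, and let
$\langle\cdot\rangle$ denote the average over $n=1,\dots,N$. Define
\begin{equation}
D_K^2=\inf_F\big\langle(x_n-F(u_n))^2\big\rangle,\qquad
I^2=\big\langle\Var(x_n\,|\,\mathcal F_{n-1})\big\rangle .
\end{equation}
The infimum is over maps $F:[-\frac12,\frac12]^d\to[-\frac12,\frac12]$ with
Euclidean Lipschitz constant at most $K$. The history $\mathcal F_n$ is the
exact past of the signal up to time $n$, or any larger filtration.

Thus $D_K$ is the least dynamical noise with which a $K$-Lipschitz law can
explain the signal. It vanishes, for some finite $K$, for any Lipschitz
observable of a Lipschitz flow whose state is a Lipschitz function of the delay
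vector, as in Takens' embedding~\cite{takens}. Some such condition is
unavoidable: coin tosses are themselves a Lipschitz observable of the tripling
map on the Cantor set. The \emph{innovation} $I$ measures the randomness left
when the whole past is known exactly. Deterministic chaos contributes nothing
to it, while random choices at a singular point do.

The test asks how well a polynomial could predict the unobserved signal. Fix a
degree $k\ge1$. Let $\mathbf T(u_n)$ be the vector of all products
$T_{i_1}(x_{n-1})\cdots T_{i_d}(x_{n-d})$ of Chebyshev polynomials with
$0\le i_1,\dots,i_d\le k$. Let $\psi_n=(x_n,\mathbf T(u_n))$, which has
$J=1+(k+1)^d$ entries, and let $G=\langle\psi_n\psi_n^{\top}\rangle$. For
$b=(1,-a)$,
\[
b^\top Gb=\big\langle(x_n-a\cdot\mathbf T(u_n))^2\big\rangle .
\]
To estimate $G$, expand its entries in monomials and replace each power $x_i^l$
by $\sigma^l\He_l(y_i/\sigma)$. Here $\He_l$ is the monic Hermite polynomial,
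and the replacement is $y_i^l$ when $\sigma=0$. Call the result $\hat G$. For an
error probability $\alpha$, set
\begin{equation}\label{eq:S}
B=(1+22\sigma^2k)^{2k(d+1)},\qquad
\lambda=J\sqrt{\frac{2(d+1)B}{\alpha N}},\qquad
S=\inf_{b=(1,-a)}b^\top(\hat G+2\lambda\mathbf 1)\,b .
\end{equation}
When $\hat G+2\lambda\mathbf 1$ is positive definite, $S$ is the reciprocal of
the first diagonal entry of its inverse.

\medskip\noindent\textbf{Result 1.} \emph{For every signal, with probability at
least $1-\alpha$, and simultaneously for all $K$,}
\begin{equation}\label{eq:main}
I^2\;\le\;S\;\le\;\Big(D_K+\frac{\pi\sqrt d\,K}{k}\Big)^2+2^{d+2}\lambda .
\end{equation}

We first bound the effect of the noise. Let $P$ be a polynomial in one
variable, and $\tilde P$ its image under the Hermite replacement. The
generating function identity
$e^{ty-\sigma^2t^2/2}=e^{tx}e^{t\sigma\xi-\sigma^2t^2/2}$ gives
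$\tilde P(x+\sigma\xi)=\sum_l\sigma^lP^{(l)}(x)\He_l(\xi)/l!$. By orthogonality,
\begin{equation}\label{eq:herm}
\E\tilde P=P(x),\qquad
\E\tilde P^2=\sum_l\frac{\sigma^{2l}P^{(l)}(x)^2}{l!}.
\end{equation}
For $|x|\le1/2$ we have $|T_i^{(l)}(x)|\le(2i)^l$. This is immediate for
$l=0,1$ and for $l>i$. The other cases follow by induction from the
differentiated Chebyshev equation
\[
(1-x^2)T_i^{(l+2)}=(2l+1)xT_i^{(l+1)}-(i^2-l^2)T_i^{(l)},
\]
which for $l+2\le i$ gives
$|T_i^{(l+2)}|\le\frac43[i(2i)^{l+1}+i^2(2i)^l]=(2i)^{l+2}$.

Each entry of $\psi_n\psi_n^\top$ is a product of $d+1$ factors, one for each
of $x_n,\dots,x_{n-d}$. Each factor has the form
$P=T_iT_{i'}=\frac12(T_{i+i'}+T_{|i-i'|})$ with $i,i'\le k$. Using
$1/l!\le\binom{2k}{l}(e/2k)^l$, we obtain
\[
\E\tilde P^2\le\sum_{l\le2k}\frac{(16\sigma^2k^2)^l}{l!}
\le(1+8e\sigma^2k)^{2k}\le(1+22\sigma^2k)^{2k}.
\]
Given the signal, the $d+1$ corrected factors are independent. So each term in
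the average defining an entry of $\hat G$ is unbiased and has variance at most
$B$. Terms more than $d$ steps apart are also independent. In the Frobenius
norm, therefore,
\begin{equation}\label{eq:var}
\E\|\hat G-G\|^2\le(2d+1)J^2B/N .
\end{equation}

Next let $\mu_n=\E(x_n|\mathcal F_{n-1})$, and put
\[
A=\big\langle x_n^2-\E(x_n^2|\mathcal F_{n-1})\big\rangle,\qquad
Z=\big\langle(x_n-\mu_n)\mathbf T(u_n)\big\rangle .
\]
These are averages of martingale differences. Hence $\E A^2\le1/(16N)$ and
$\E|Z|^2\le(J-1)/(4N)$, so $\E(|A|+|Z|)^2\le J/N$. By Markov's inequality and
the choice of $\lambda$, the event
\begin{equation}\label{eq:good}
\|\hat G-G\|\le\lambda,\qquad |A|+|Z|\le\lambda
\end{equation}
has probability at least $1-\alpha$. The rest of the proof uses only
eq.~\eqref{eq:good}. It implies that the form minimized in eq.~\eqref{eq:S}
lies between $b^\top Gb+\lambda|b|^2$ and $b^\top Gb+3\lambda|b|^2$.

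Expanding the square, and using $2|a|\le1+|a|^2=|b|^2$, we find
\[
b^\top Gb=I^2+\big\langle(\mu_n-a\cdot\mathbf T(u_n))^2\big\rangle
+A-2a\cdot Z\;\ge\;I^2-\lambda|b|^2 .
\]
This proves $S\ge I^2$.

For the other side we use Jackson's method with the Fej\'er--Korovkin
kernel~\cite{korovkin}. This is an even trigonometric polynomial of degree $k$
that is a probability density for an angle $\omega$, with
$\E\cos\omega=\cos[\pi/(k+2)]$. Given an admissible $F$, extend it to
$[-1,1]^d$ by composing with the projection onto the smaller cube. Average
$F(\cos(\theta_1+\omega_1),\dots,\cos(\theta_d+\omega_d))$ over independent
angles $\omega_i$ with this density. The result is even and of degree at most
$k$ in each $\theta_i$. It therefore equals $a\cdot\mathbf T(u)$ for some $a$,
where $u=(\cos\theta_1,\dots,\cos\theta_d)$. Moreover,
\begin{equation}\label{eq:jackson}
|a\cdot\mathbf T(u)-F(u)|\le
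K\Big[\sum_{i=1}^d\E(2-2\cos\omega_i)\Big]^{1/2}\le\frac{\pi\sqrt d\,K}{k}.
\end{equation}
Since $|a\cdot\mathbf T|\le1/2$, Parseval's identity gives $|a|^2\le2^{d-2}$,
and so $3\lambda|b|^2\le2^{d+2}\lambda$. Inserting this $a$ in
eq.~\eqref{eq:S}, applying the triangle inequality, and taking the infimum over
$F$ completes the proof.

\paragraph{Length of the record}

Fix $K$ and $\delta$. Call a signal \emph{deterministic} if $D_K\le\delta/2$
with probability at least $0.9$, so that weak dynamical noise is tolerated.
Call it \emph{non-deterministic} if $I\ge\delta$ with probability at least
$0.9$. A detector is any rule, possibly randomized, that labels the record with
one of these two words. It is \emph{reliable} if it errs with probability at
most $1/4$ on every signal of either kind. Let $N^*$ be the least $N$ for which
a reliable detector exists.

\medskip\noindent\textbf{Result 2.} \emph{There are absolute constants
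$K_0\ge8$ and $c_0>0$, and a constant $C_d$ depending only on $d$, such that
for all $K\ge K_0$, $0<\delta\le1/100$ and $\sigma\ge0$,}
\begin{equation}\label{eq:law}
c_0\Lambda\le\ln N^*\le C_d\Lambda,\qquad
\Lambda=\ln m+m\ln(1+\sigma^2m),\qquad m=K/\delta .
\end{equation}
\emph{If $\delta\ge1/K$, the same holds when the deterministic signals are
required to have $D_K=0$.}
\medskip

There are thus three regimes. The record length is polynomial in $m$ while
$\sigma^2m^2\lesssim\ln m$. Beyond this, $\ln N^*\asymp\sigma^2m^2$ until
$\sigma^2m\approx1$. For $\sigma^2m\ge2$, $\ln N^*\asymp m\ln(\sigma^2m)$. At
fixed $\sigma>0$ and $\delta$, the largest Lipschitz constant that $N$ samples
can reliably exclude is of order $\delta\ln N/\ln\ln N$.

For the upper bound, take $k=\lceil4\pi\sqrt d\,m\rceil$ and $\alpha=0.1$, and
report non-determinism when $S\ge\delta^2$. If
\begin{equation}\label{eq:enough}
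N\ge20(d+1)\,4^{d+4}J^2B\,\delta^{-4},
\end{equation}
then $2^{d+2}\lambda\le\delta^2/4$. Equation~\eqref{eq:main} now gives
$S\le\frac{13}{16}\delta^2$ when $D_K\le\delta/2$, and $S\ge\delta^2$ when
$I\ge\delta$. Each error probability is therefore at most $0.2$. Since
$1/\delta\le m$, the logarithm of the right side of eq.~\eqref{eq:enough} is at
most $C_d\Lambda$.

For the lower bound, note that a reliable detector can exist only if the
records of the two kinds of signal are at total variation distance at least
$1/2$. We construct pairs that are closer than this. In each pair, a steep map
reads a fine detail of the state and uses it in place of a coin.

The following estimate shows how well noise conceals that detail. Let $(c_v)$
be a nonzero, finitely supported real sequence on the integers, and let $V$
have distribution $|c_v|/\|c\|_1$. Put $s(v)=1$ if $c_v<0$, and $s(v)=0$
otherwise. Suppose that for some integer $r\ge0$ and some finitely supported
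sequence $q$,
\begin{equation}\label{eq:factor}
\sum_vc_ve^{iv\theta}=\Big(\frac{1-e^{i\theta}}2\Big)^{r}\sum_vq_ve^{iv\theta}.
\end{equation}
Suppose also that the whole signal is $g_0+Vg+sg_1$, with fixed vectors
$g_0,g,g_1$. Compare the record in which $s=s(V)$ with the record in which $s$
is an independent fair coin. For $\sigma>0$, their total variation distance
obeys
\begin{equation}\label{eq:coin}
\mathrm{TV}\le\frac{\|q\|_1}{2\|c\|_1}\Big(\frac{r|g|^2}{4\sigma^2}\Big)^{r/2},
\end{equation}
with $0^0=1$.

To prove this, observe that the two joint distributions of $(V,s)$ differ by
$(-1)^sc_v/(2\|c\|_1)$. Treat the two values of $s$ separately and integrate
out the directions orthogonal to $g$. This gives
\[
\mathrm{TV}\le\frac1{2\|c\|_1}\Big\|\sum_vc_v\,\phi(\cdot-v|g|)\Big\|_1,
\]
where $\phi$ is the normal density of variance $\sigma^2$. By
eq.~\eqref{eq:factor}, the sum is a combination, with weights $2^{-r}q_v$, of
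translates of the $r$th difference of $\phi$ with step $|g|$. That difference
has $L^1$ norm at most
\[
|g|^r\|\phi^{(r)}\|_1=(|g|/\sigma)^r\,\E|\He_r(\xi)|\le(|g|/\sigma)^r\sqrt{r!}.
\]
Equation~\eqref{eq:coin} follows from $r!\le r^r$.

We shall also use the fact that, for an integer $M\ge1$ and
$r_0=\min(M,\lfloor\sigma^2M^2\rfloor)$,
\begin{equation}\label{eq:r0}
\Big(\frac{r_0}{3\sigma^2M^2}\Big)^{r_0}\le e\,(1+\sigma^2M)^{-M}.
\end{equation}
If $\sigma^2M\ge1$, this holds because $r_0=M$ and $3\sigma^2M\ge1+\sigma^2M$.
Otherwise the left side is at most $e^{-r_0}\le e^{1-\sigma^2M^2}$, which
suffices.

\paragraph{Example of chaos that imitates branching}

The first pair needs no dynamical noise. Shift the range of the signal to
$[0,1]$, and let $K\ge8$ and $\delta\le1/100$. Let $j$ be the least positive
integer with $K^{-j}\le\delta$, and set
\[
\gamma=2\delta\sqrt{j+1},\qquad M=\lfloor K/(12\gamma)\rfloor,\qquad
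\beta=K^{-j-1}.
\]
Since $j+1\le2+\frac12\ln(1/\delta)$, we have $K^{-j}\le\gamma\le1/16$. It
follows that $M\ge10$ and $\beta\le1/(12M)$.

Let $V_0,V_1,\dots$ be independent binomial variables with parameters
$(M,\frac12)$, and put
\[
w_i=\frac12+\frac1{4M}\sum_{l\ge0}\beta^lV_{i+l}\in[\tfrac12,1].
\]
Set $x_n=0$ for $n<0$. From $n=0$ onward, the signal runs through cycles of
length $j+1$. Cycle $i$ consists of the values
\begin{equation}\label{eq:cycle}
w_i;\qquad \tfrac14+\gamma s_i+K^{-j}w_{i+1};\qquad
K^{-(j-1)}w_{i+1},\ \dots,\ K^{-1}w_{i+1},
\end{equation}
where $s_i\in\{0,1\}$. The third group is empty if $j=1$.

If the $s_i$ are independent fair coins, the trajectory branches once per
cycle. At least $N/(j+1)$ of the samples $x_1,\dots,x_N$ then have conditional
variance at least $\gamma^2/4$, so $I\ge\delta$.

Suppose instead that $s_i=\chi(V_i)$ for a fixed function $\chi$. We claim that
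each value determines the next with Lipschitz constant $K$. The three groups in
eq.~\eqref{eq:cycle} lie in $[\frac12,1]$, $[\frac14,\frac38]$ and
$[0,\frac18]$. There are four cases to check for a pair of possible values.
\begin{itemize}
\item Values in different groups are at least $1/8$ apart, and their
successors are at most $1$ apart.
\item In the third group, the successor is $K$ times the value.
\item In the second group, the distance between values with the same $s_i$ is
multiplied by exactly $K$. Values with different $s_i$ are at least
$\gamma-K^{-j}/2\ge K^{-j}/2$ apart, and their successors are at most
$K^{1-j}/2$ apart.
\item In the first group, $w_i=\frac12+V_i/(4M)+\beta(w_{i+1}-\frac12)$. The
distance between values with the same $V_i$ is multiplied by $K^{-j}/\beta=K$.
Values with different $V_i$ are at least $1/(8M)$ apart, and their successors
are at most $3\gamma/2$ apart. The ratio is at most $12\gamma M\le K$.
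\end{itemize}
The successor rule therefore extends to a $K$-Lipschitz map of $[0,1]$ into
itself, and $D_K=0$.

Now let $\chi$ be the parity. This is the function $s(v)$ belonging to
$c_v=(-1)^v2^{-M}\binom Mv$, for which eq.~\eqref{eq:factor} holds for every
$r\le M$ with $\|q\|_1=\|c\|_1=1$. Replace the parities by fair coins, one
cycle at a time. At step $i$, condition on all the pairs $(V_l,s_l)$ with
$l\ne i$. The signal is then affine in $(V_i,s_i)$. The coefficient of $V_i$ is
$1/(4M)$ at the start of cycle $i$, falls by a factor $K$ at each earlier step
back to $n=0$, and is zero elsewhere. Hence $|g|\le1/(3M)$.

By eqs.~\eqref{eq:coin} and~\eqref{eq:r0}, each replacement moves the
distribution of the record by at most $(1+\sigma^2M)^{-M/2}$. There are at most
$N$ replacements, so
\begin{equation}\label{eq:low1}
N^*\ge\tfrac12(1+\sigma^2M)^{M/2}.
\end{equation}
For $\sigma=0$ this bound is trivial. It applies even to an observer who is
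told the map, and the distributions of both signals, in advance.

For a bound that is useful at small $\sigma$, choose $\chi$ uniformly at
random. A reliable detector must also succeed against this mixture of
deterministic signals. If $V_0,\dots,V_{N-1}$ are distinct, the values
$\chi(V_i)$ are independent fair coins. No value of $V_i$ has probability above
$M^{-1/2}$, so a repetition has probability at most $N^2/(2\sqrt M)$. Hence
$N^*\ge M^{1/4}$. Since $M=\lfloor m/(24\sqrt{j+1})\rfloor\ge10$ and
$j+1\le2+\frac12\ln m$, there is an absolute constant $c_1>0$ with
\begin{equation}\label{eq:low2}
\ln N^*\ge c_1\ln m .
\end{equation}
If $\delta\ge1/K$, then $j=1$ and $M\asymp m$. In this range,
eqs.~\eqref{eq:low1} and~\eqref{eq:low2} prove Result 2, including its last
sentence.

To see the size of the effect, put $K=100$, $\delta=0.01$ and $\sigma=0.05$ in
eq.~\eqref{eq:low1}. Then $M=294$, and every reliable detector needs at least
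$\frac12(1.735)^{147}>10^{34}$ samples.

\paragraph{Example of amplified fluctuations}

When $\delta$ is very small the cycles above become long, and $M$ falls short
of $m$. The second pair removes this loss by letting a Lipschitz map amplify a
very weak dynamical noise. Reset $M=\lfloor m/24\rfloor$ and $\gamma=3\delta$.
Let $f(t)=\max(2t-1,0)^4$, with Bernstein polynomial
\[
H(t)=\sum_{l=M+1}^{2M}f\Big(\frac l{2M}\Big)\binom{2M}{l}t^l(1-t)^{2M-l}.
\]
Define the real numbers $c_v$, $|v|\le2M$, by
$\sum_vc_ve^{iv\theta}=H(\sin^2(\theta/2))$. Then $\|c\|_1\ge H(1)=1$.

On $[0,1]$, the $p$th derivative of a Bernstein polynomial is bounded by
$\max|f^{(p)}|$~\cite{lorentz}. Applying this for $p\le3$, Parseval's identity
bounds $\sum v^6c_v^2$ by an absolute constant. By the Cauchy--Schwarz
inequality, so is $\sum v^2|c_v|$. A variable $V$ with distribution
$|c_v|/\|c\|_1$ thus has $\E V^2\le C$, with $C$ independent of $M$.

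Take independent copies $V_i$ of $V$. Set $x_n=0$ for $n<0$, and for $i\ge0$ let
\[
x_{2i}=\frac34+\frac{V_i}{8M},\qquad x_{2i+1}=\gamma s_i .
\]
If the $s_i$ are fair coins, then $I^2\ge\gamma^2/8\ge\delta^2$. If
$s_i=s(V_i)$, consider the map sending $\frac34+v/(8M)$ to $\gamma s(v)$, and
both $0$ and $\gamma$ to $\frac34$. Its Lipschitz constant is at most
$\max(8M\gamma,2)\le K$, and its only prediction errors are the terms
$V_i/(8M)$. Hence $\E D_K^2\le C/(8M)^2=O(\delta^2/K^2)$. By Markov's
inequality, $D_K\le\delta/2$ with probability at least $0.9$ once $K$ exceeds
an absolute constant $K_0$.

For $1\le r\le M<l$ we have
\[
\binom{2M}{l}\Big/\binom{2M-r}{l-r}=\binom{2M}{r}\Big/\binom lr\le(2e)^r\le6^r .
\]
It follows that $H(t)=t^{r_0}Q(t)$, where $0\le Q\le6^{r_0}$ on $[0,1]$. Since
$\sin^2(\theta/2)=-e^{-i\theta}[(1-e^{i\theta})/2]^2$, eq.~\eqref{eq:factor}
holds with $r=2r_0$. The sequence $q$ has at most $4M+1$ terms, so Parseval's
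identity gives $\|q\|_1\le6^{r_0}\sqrt{4M+1}$. With $|g|=1/(8M)$,
eqs.~\eqref{eq:coin} and~\eqref{eq:r0} bound the effect of replacing one
$s(V_i)$ by a coin by
\[
\frac12\sqrt{4M+1}\,\Big(\frac{3r_0}{64\sigma^2M^2}\Big)^{r_0}
\le4\sqrt M\,(1+\sigma^2M)^{-M}.
\]
Therefore $N^*\ge(1+\sigma^2M)^M/(8\sqrt M)$, which is again trivial for
$\sigma=0$. As $m\ge800$, we have $M\ge m/25$ and $8\sqrt M\le m$. By concavity
of the logarithm,
\[
\ln N^*+\ln m\ge\frac{m\ln(1+\sigma^2m)}{625}.
\]
Together with eq.~\eqref{eq:low2}, this completes the proof of Result 2.

\paragraph{Detection with unknown parameters}

An experimenter rarely knows $d$, $K$, $\delta$ or $\sigma$. If the record
$y_1,y_2,\dots$ can be extended indefinitely, none of them is needed.

\medskip\noindent\textbf{Result 3.} \emph{There is a single sequence of
detectors, applied to longer and longer initial parts of the record, such that
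for every signal and every $\sigma$ the following holds with probability one.
If $\liminf_{N\to\infty}I>0$, all but finitely many of the detectors report
non-determinism. If $x_n=F(x_{n-1},\dots,x_{n-d_0})$ for all $n>d_0$, for some
$d_0$ and some H\"older continuous $F$, only finitely many do.}
\medskip

At stage $k\ge2$, use the first $N=N_k$ samples, and average over $k<n\le N$.
Compute $S$ with degree $k$, with $d=k$ and $\lambda=4^{-k}$, and with $\sigma$
replaced by
\[
\hat\sigma=\max_{n\le N}|y_n|\big/\sqrt{2\ln N}.
\]
Report non-determinism if $S\ge1/\ln k$.

It remains to choose $N_k$. Fix $k$ and let $N\to\infty$. The quantity
$\max|y_n|$ differs from $\sigma\max|\xi_n|$ by at most $1/2$, and
$\max|\xi_n|/\sqrt{2\ln N}\to1$ in probability. So $\hat\sigma\to\sigma$ in
probability, uniformly over all signals and all $\sigma\le k$. The entries of
$\hat G$ are polynomials in the assumed noise level. Their coefficients are
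averages of fixed polynomials in the data, and have uniformly bounded absolute
means. Using $\hat\sigma$ therefore changes $\hat G$ by an amount that tends to
zero in probability, with the same uniformity.

By eq.~\eqref{eq:var} and the bounds on $A$ and $Z$, we can now choose
increasing $N_k\ge k^2$ so that eq.~\eqref{eq:good} fails with probability at
most $2^{-k}$, for every signal and every $\sigma\le k$. By the Borel--Cantelli
lemma, eq.~\eqref{eq:good} holds at all late stages. (This way of obtaining
finitely many errors is standard~\cite{dembo}.)

At those stages $S\ge I^2$, and omitting the first $k$ samples changes $I^2$ by
$O(1/k)$. This proves the first assertion. For the second, let $F$ have
H\"older exponent $\eta\in(0,1]$, and let $k\ge d_0$. By Jensen's inequality,
the approximation error in eq.~\eqref{eq:jackson} is then
$O((\sqrt d/k)^\eta)=O(k^{-\eta/2})$. Hence $S\le O(k^{-\eta})+2^{k+2}4^{-k}$,
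which is eventually less than $1/\ln k$.

\paragraph{Application to the neutron star model}

Return to eqs.~\eqref{eq:star}. Suppose that on each visit to the origin the
label $\kappa$ is drawn independently from a fixed density on a compact
interval in $(0,\infty)$. We take this selection rule as given, and make no
claim about which rule a particular weak perturbation produces. Let
$x_n=z(n\Delta)/2$, where $\Delta$ is shorter than every loop. Since
$\dot R\le\epsilon(1-R)$, we have $|x_n|\le1/2$.

At time $t\in(0,\Delta]$ after the start of a loop, eq.~\eqref{eq:loop} gives
\[
z=(1-e^{-\epsilon t})\,\frac{\sin^\nu\theta\cos\theta}{\Phi(\theta)} .
\]
The fraction is analytic and not constant on $(0,\pi)$, and $\theta$ increases
strictly with $\kappa$. So the variance $v(t)$ of $z/2$ is positive. It is also
bounded and continuous in $t$.

Let $\mathcal F_n$ be generated by the labels of the loops begun before time
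$n\Delta$. If a loop begins at $t_i\in[(n-1)\Delta,n\Delta)$, then
$\mathcal F_{n-1}$ determines $t_i$ and is independent of the new label. In
that case $\Var(x_n|\mathcal F_{n-1})=v(n\Delta-t_i)$. For all other $n$ the
conditional variance is zero. The times $t_i$ form a random walk whose steps
have a density, and such a walk is almost surely equidistributed modulo
$\Delta$~\cite{robbins}. The number of loops in the record is asymptotic to
$N\Delta/\E\tau$. Thus, almost surely,
\begin{equation}
I^2\to\frac1{\E\tau}\int_0^\Delta v(t)\,dt>0 .
\end{equation}
By Result 3, the branching is detected from noisy measurements of $z$ alone,
for every $\epsilon\in(0,1)$ and every $\sigma$. This includes the range in
eq.~\eqref{eq:smooth}, where the first $p$ derivatives of $z$ show no
divergence even in perfect data.

\paragraph{Conclusions}

Non-determinism can be detected in a single, possibly non-stationary record
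under Gaussian measurement noise of any strength. The statistic $S$ does this
with explicit error bounds, and the logarithm of the record length it needs is
optimal up to a factor depending only on the embedding dimension. At a fixed
noise level, excluding steeper deterministic laws is very costly, and the cost
applies to every method.

Some limits should be kept in mind. The constants in eq.~\eqref{eq:enough} are
worst-case values, and we have not tried the method on simulated or measured
data. A large $S$ excludes a $K$-Lipschitz law in the observed delay
coordinates. It does not say whether the cause is a singular point, strong
external noise or unobserved variables. Finally, if dynamical noise is
forbidden altogether and $\delta<1/K$, our lower bound has $m/\sqrt{j+1}$ in
place of $m$. We do not know whether that loss is necessary.

\begin{thebibliography}{99}
\bibitem{dzz} D. D. Dixon, M. Zak and J. P. Zbilut, arXiv:chao-dyn/9402004.
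\bibitem{jeffrey} M. R. Jeffrey, Phys. Rev. Lett. \textbf{106}, 254103 (2011).
\bibitem{drivas} T. D. Drivas, A. A. Mailybaev and A. Raibekas,
arXiv:2004.03075.
\bibitem{zdz} J. P. Zbilut, D. D. Dixon and M. Zak, Phys. Lett. A
\textbf{304}, 95 (2002).
\bibitem{sugihara} G. Sugihara and R. M. May, Nature \textbf{344}, 734 (1990).
\bibitem{kaplan} D. T. Kaplan and L. Glass, Phys. Rev. Lett. \textbf{68}, 427
(1992).
\bibitem{barahona} M. Barahona and C.-S. Poon, Nature \textbf{381}, 215 (1996).
\bibitem{amigo} J. M. Amig\'o, S. Zambrano and M. A. F. Sanju\'an, EPL
\textbf{83}, 60005 (2008).
\bibitem{choi} J. Choi, A. L. Chanu and J.-M. Park, arXiv:2608.07109.
\bibitem{siefert} M. Siefert \emph{et al.}, arXiv:physics/0108034.
\bibitem{tanweer} S. Tanweer and F. A. Khasawneh, arXiv:2601.06009.
\bibitem{dedecker} J. Dedecker, A. Samson and M.-L. Taupin, arXiv:1105.1310.
\bibitem{mcgoff} K. McGoff, S. Mukherjee, A. Nobel and N. Pillai, Ann. Statist.
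\textbf{43}, 1 (2015).
\bibitem{gassiat} E. Gassiat, S. Le Corff and L. Leh\'ericy, arXiv:1902.01070.
\bibitem{lalley} S. P. Lalley, Ann. Statist. \textbf{27}, 461 (1999);
S. P. Lalley and A. B. Nobel, arXiv:nlin/0604052.
\bibitem{ornstein} D. S. Ornstein and B. Weiss, Bull. Amer. Math. Soc.
\textbf{24}, 11 (1991).
\bibitem{cencini} M. Cencini, M. Falcioni, E. Olbrich, H. Kantz and
A. Vulpiani, Phys. Rev. E \textbf{62}, 427 (2000).
\bibitem{chan} L. K. Chan and T. K. Mak, J. R. Stat. Soc. B \textbf{47}, 510
(1985); C.-L. Cheng and H. Schneeweiss, \emph{ibid.} \textbf{60}, 189 (1998).
\bibitem{fan} J. Fan and Y. K. Truong, Ann. Statist. \textbf{21}, 1900 (1993).
\bibitem{lepski} O. Lepski, A. Nemirovski and V. Spokoiny, Probab. Theory
Relat. Fields \textbf{113}, 221 (1999); T. T. Cai and M. G. Low, Ann. Statist.
\textbf{39}, 1012 (2011).
\bibitem{wuyang} Y. Wu and P. Yang, Ann. Statist. \textbf{48}, 1981 (2020).
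\bibitem{ma} Y. Ma, Y. Wu and P. Yang, arXiv:2404.08913.
\bibitem{cummings} F. W. Cummings, D. D. Dixon and P. E. Kaus, Astrophys. J.
\textbf{386}, 215 (1992).
\bibitem{dixon} D. D. Dixon, J. Phys. A \textbf{28}, 5539 (1995).
\bibitem{seiler} W. M. Seiler and M. Sei\ss, arXiv:2002.06593.
\bibitem{takens} F. Takens, in \emph{Dynamical Systems and Turbulence}, Lecture
Notes in Mathematics Vol.~898 (Springer, 1981), p.~366.
\bibitem{korovkin} P. P. Korovkin, \emph{Linear Operators and Approximation
Theory} (Hindustan, Delhi, 1960).
\bibitem{lorentz} G. G. Lorentz, \emph{Bernstein Polynomials} (University of
Toronto Press, 1953), Chap.~1.
\bibitem{dembo} A. Dembo and Y. Peres, Ann. Statist. \textbf{22}, 106 (1994).
\bibitem{robbins} H. Robbins, Proc. Amer. Math. Soc. \textbf{4}, 786 (1953).
\end{thebibliography}

\end{document}
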